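\documentclass[11pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}\xspace}
\newcommand{\GEM}[2]{\ensuremath{\mathrm{GEM}_{#1\rightarrow #2}}\xspace}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}

\title{A Short Proof that Geometric Embeddability\\ of Complexes is \ER-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abrahamsen, Kleist, and Miltzow proved that, for $d\geq 3$ and $k\in\{d-1,d\}$, it is \ER-complete to decide whether an abstract simplicial $k$-complex embeds geometrically in $\R^d$, even when a piecewise linear embedding is supplied. We give a short and elementary proof of the full theorem. Our complex is essentially a pile of planar triangulations glued along common triangles, and we analyze it by counting how often a path of two edges crosses a triangle. The only result we import is the hardness of realizing planar order types.
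\end{abstract}

\section{Introduction}

An abstract simplicial complex can be placed in Euclidean space in more than one sense. In a \emph{geometric} embedding every face is a flat simplex, whereas in a \emph{piecewise linear} (PL) embedding the faces may be folded. Folding is of no help for graphs in the plane, but it is in space: Brehm~\cite{Brehm} found a triangulated M\"obius strip that has no geometric embedding in $\R^3$.

The two notions also differ in their \textbf{algorithmic complexity}. Matou\v{s}ek, Tancer, and Wagner~\cite{MTW} showed that \textbf{PL embeddability} of $k$-complexes in $\R^d$ is NP-hard when $d\geq4$ and $(2d-2)/3\leq k\leq d$, and undecidable when $d\geq 5$ and $k\in\{d-1,d\}$. For $d=3$ and $k\in\{2,3\}$, it is decidable~\cite{MSTW} and NP-hard~\cite{MRST}.

For \textbf{geometric embeddings}, write \GEM{k}{d} for the problem of deciding whether a $k$-complex embeds geometrically in $\R^d$. Abrahamsen, Kleist, and Miltzow~\cite{AKM} determined its complexity in codimensions zero and one. Theirs is the only proof we know of; see also~\cite[CG73]{Compendium}. They enclose each pseudoline of an arrangement in a triangulated tunnel, glue the tunnels at the crossings, and add an apex whose link is a subdivision of a 3-connected graph. Whitney's uniqueness theorem, the Jordan--Brouwer theorem, and a sequence of nine claims then show that the straight edges in the tunnels, seen from the apex, form the prescribed arrangement.

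\paragraph{Our Results.}
We give a simpler proof of their theorem and of its corollary for pure complexes.

\begin{theorem}[\cite{AKM}]\label{thm:main}
Let $d\geq 3$ and $k\in\{d-1,d\}$. Then \GEM{k}{d} is \ER-complete, also when the input includes a PL embedding of the complex in $\R^d$.
\end{theorem}

\begin{cor}[\cite{AKM}]\label{cor:pure}
For the same $k$ and $d$, the restriction of \GEM{k}{d} to pure complexes, that is, to $(k+1)$-uniform hypergraphs, is \ER-complete.
\end{cor}

The new proof needs no tunnels, no crossing gadgets, no uniqueness of planar drawings, and no separation theorem for spheres. It never determines an order of crossings, only the signs of certain $3\times3$ determinants, one at a time.

\paragraph{Outline and techniques.}
We start from a sign matrix that prescribes, for $n$ points and $m$ lines in the plane, on which side of each line each point lies. A point becomes a small subdivided triangle, called a \emph{rivet}. A line becomes a triangulated disk, called a \emph{sheet}, which is split into two halves by a path. Every sheet contains all rivets, each in the prescribed half. To embed the complex, we draw the sheets in the plane and lift them to very different heights, while the rivets stay on the ground.

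Each rivet is also joined to the four corners $u,a,b,c$ of a tetrahedron. Consider any geometric embedding inside this tetrahedron. The three paths from $u$ through the center of a rivet to $a$, $b$, and~$c$ all cross the rivet. Hence they all cross the flat triangle spanned by the relevant half of a sheet. By convexity, so does the ray from $u$ through the center. Thus, seen from $u$, the point is on the correct side of the line. A frame on five vertices forces the embedding into the tetrahedron, and one join with a simplex handles all dimensions.

Several ingredients come from earlier work. From~\cite{AKM} we take the view from an apex, the representation of lines by long edges, the use of two copies to avoid the unbounded region, the use of joins to raise the dimension, and the fattening of faces. The link between sign matrices and line arrangements is due to Basri et al.~\cite{Basri} and to Bhangale and Kopparty~\cite{BK}; Lemma~\ref{lem:matrix} is a variant of their reduction. Encoding an order type by many planar graphs with common vertices is familiar from simultaneous embeddings~\cite{CK}. Linking and intersection numbers are classical obstructions to embeddings, used for example in~\cite{Brehm,MTW,Novik}.

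\subsection{Existential Theory of the Reals}

The class \ER consists of the problems that reduce in polynomial time to deciding whether a Boolean combination of polynomial equations and inequalities with integer coefficients has a real solution. It contains NP and is contained in PSPACE; see~\cite{Matousek,Compendium} for background.

We reduce from the dual form of simple stretchability. By an \emph{order type} we mean an alternating map $\chi$ from the ordered triples of distinct elements of $\{1,\dots,n\}$ to $\{+1,-1\}$, where $n\geq3$. It is \emph{realizable} if there are points $P_1,\dots,P_n$ in the plane, no three collinear, such that the counterclockwise triples are exactly those on which $\chi$ is positive.

\begin{theorem}[Mn\"ev~\cite{Mnev}, Shor~\cite{Shor}; see {\cite[Section 4]{Matousek}}]\label{thm:mnev}
Deciding whether an order type is realizable is \ER-hard.
\end{theorem}

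\subsection{Definitions}

\paragraph{Complex.}
A \emph{complex} is a family of subsets, called \emph{faces}, of a finite vertex set that is closed under taking subsets. It is a \emph{$k$-complex} if its largest faces have $k+1$ vertices, and \emph{pure} if its maximal faces have equal size. To \emph{stack} a vertex $w$ into a triangle $v_1v_2v_3$ is to replace this triangle by $wv_2v_3$, $v_1wv_3$, and $v_1v_2w$.

\paragraph{Geometric embeddings.}
A map $\varphi$ from the vertices of a complex to $\R^d$ extends linearly to the formal convex combinations of the vertices of each face. It is a \emph{geometric embedding} if this extension is injective. Equivalently,
\begin{equation}\label{eq:disjoint}
\conv\varphi(e)\cap\conv\varphi(e')=\emptyset\qquad\text{for all disjoint faces } e,e'.
\end{equation}
Indeed, if two different convex combinations have the same image, then cancelling their common part and rescaling gives a violation of~\eqref{eq:disjoint}. Condition~\eqref{eq:disjoint} is open, so every geometric embedding can be perturbed into general position.

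\paragraph{PL embeddings.}
A \emph{PL embedding} is a geometric embedding of a subdivision. As an input, it is specified by the subdivision and rational coordinates.

\paragraph{Boxed embeddings.}
Suppose that four vertices of a complex are designated as \emph{corners}, and call the other vertices \emph{inner}. An embedding in $\R^3$ is \emph{boxed} if it maps the corners to the vertices of a tetrahedron, the \emph{box}, and everything else to the interior of the box.

\subsection{Pitfalls}

Knowing that a path crosses a triangle does not tell us which of its edges does so. If a path $u,p,a$ crosses a triangle, then $p$ need not appear within that triangle when seen from $u$. This is why we use three paths, and why we need $p$ to lie inside the box; see Claim~\ref{clm:ray}. Moreover, a complex attached to the corners of a tetrahedron might be embedded outside of it. Section~\ref{sec:dim} deals with this second point.

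\section{The Proof}

Fix $d\geq 3$ and $k\in\{d-1,d\}$. There are three steps.
\begin{enumerate}[a)]
\setlength\itemsep{0pt}
\item The problem \GEM{k}{d} lies in \ER (Section~\ref{sec:membership}).
\item Boxed embeddability of 2-complexes is \ER-hard (Section~\ref{sec:three}).
\item The hard instances can be freed from the box and moved to $\R^d$ (Section~\ref{sec:dim}).
\end{enumerate}

\subsection{Membership}\label{sec:membership}

This part is well known.

\begin{lemma}\label{lem:membership}
The problem \GEM{k}{d} belongs to \ER.
\end{lemma}
\begin{proof}
Condition~\eqref{eq:disjoint} says that, for each of the polynomially many pairs $e,e'$ of disjoint faces, some affine function is positive on $\varphi(e)$ and negative on $\varphi(e')$. This is a system of quadratic inequalities in the coordinates of the vertices and the coefficients of the functions.
\end{proof}

\subsection{Hardness in three dimensions}\label{sec:three}

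We first rewrite an order type as a sign matrix.

\begin{lemma}\label{lem:matrix}
From an order type $\chi$ one can compute in polynomial time a matrix $M\in\{+1,-1\}^{n\times m}$ for which the following are equivalent.
\begin{enumerate}[(i)]
\setlength\itemsep{0pt}
\item The order type $\chi$ is realizable.
\item There are points $(x_i,y_i)$ with $x_1<\dots<x_n$ and affine functions $g_j\colon\R\to\R$ such that
\begin{equation}\label{eq:sides}
\sgn\bigl(y_i-g_j(x_i)\bigr)=M_{ij}\qquad\text{for all } i,j.
\end{equation}
\item There are vectors $\vv_i,\ww_j\in\R^3$ such that $\sgn\langle\vv_i,\ww_j\rangle=M_{ij}$ for all $i,j$.
\end{enumerate}
\end{lemma}
\begin{proof}
If possible, relabel the elements so that $\chi(1,i,l)=+1$ for all $1<i<l$; to do so, try each element as the first one and sort the others. If $\chi$ is realizable, this succeeds for any vertex of the convex hull. The first column of $M$ is all positive. For each pair $i<i'$ there are four further columns. They have the entry $\chi(i,i',l)$ in every row $l\neq i,i'$, and the four possible pairs of signs in rows $i$ and $i'$.

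(i)$\Rightarrow$(ii). By the choice of labels, we can move a realization rigidly so that $P_1$ is the origin and $P_2,\dots,P_n$ lie in the half-plane $y<0$, in the order of increasing $x/|y|$. Shift $P_1$ to $(-\varepsilon,-\varepsilon^2)$ for a small $\varepsilon>0$, and apply the projective map $(x,y)\mapsto(x/|y|,1/|y|)$, which preserves orientations in this half-plane. We obtain a realization with increasing $x$-coordinates. Now a low horizontal line gives the first column, and four perturbations of the line $P_iP_{i'}$ give the columns of the pair $i<i'$.

(ii)$\Rightarrow$(iii). The expression $y_i-g_j(x_i)$ is linear in $\vv_i=(x_i,y_i,1)$.

(iii)$\Rightarrow$(i). Fix $i<i'$. The map $\ww\mapsto(\langle\vv_i,\ww\rangle,\langle\vv_{i'},\ww\rangle)$ sends the four vectors $\ww_j$ of this pair into the four open quadrants. So $\vv_i$ and $\vv_{i'}$ are independent, and some convex combination $\ww$ of the four vectors is orthogonal to both. It satisfies $\sgn\langle\vv_l,\ww\rangle=\chi(i,i',l)$ for all $l\neq i,i'$, and is thus a nonzero multiple of $\vv_i\times\vv_{i'}$. Hence $\chi(i,i',l)\sgn\det(\vv_i,\vv_{i'},\vv_l)$ is nonzero and independent of $l$. Being symmetric in its three indices, this sign is the same for all triples. By the first column, we can scale the $\vv_i$ by positive factors into the plane $\langle\,\cdot\,,\ww_1\rangle=1$. For one orientation of this plane, they realize $\chi$.
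\end{proof}

The core of the paper is the following statement, whose proof occupies the rest of this subsection.

\begin{theorem}\label{thm:boxed}
From an order type $\chi$ one can compute in polynomial time a 2-complex $G$ with four corners, together with a boxed PL embedding, such that $G$ has a boxed geometric embedding if and only if $\chi$ is realizable. The inner vertices of $G$ induce a connected graph, and each corner has an inner neighbor.
\end{theorem}

\paragraph{Construction of the 2-complex.}
Let $M$ be the matrix from Lemma~\ref{lem:matrix}. The complex $G$ has corners $u,a,b,c$ and consists of the following parts; see Figure~\ref{fig:sheet}.

\medskip
\textbf{Rivets.} For each row $i$, take four vertices $r_i^-,r_i^+,s_i,p_i$. Let $R_i$ be the oriented triangle $(r_i^-,s_i,r_i^+)$. The \emph{rivet} $i$ consists of the three triangles that join $p_i$ to the sides of $R_i$. The triangle $R_i$ itself is not a face.

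\medskip
\textbf{Sheets.} For each column $j$, take private vertices $q_0,\dots,q_n,t^+,t^-$; we suppress their index $j$. Start with the $2n$ triangles $q_{i-1}q_it^\pm$. For each $i$, with $\sigma=M_{ij}$, successively stack
\[
r_i^{\sigma}\ \text{ into }\ q_{i-1}q_it^\sigma,\qquad
r_i^{-\sigma}\ \text{ into }\ q_{i-1}q_ir_i^{\sigma},\qquad
s_i\ \text{ into }\ r_i^{-\sigma}q_ir_i^{\sigma},\qquad
p_i\ \text{ into }\ r_i^{-\sigma}s_ir_i^{\sigma}.
\]
The result is the \emph{sheet} $j$. Any two sheets have exactly the $n$ rivets in common.

\medskip
\textbf{Fins.} To each sheet attach a \emph{fin}, consisting of the triangles $q_0q_{i-1}q_i$ for $2\leq i\leq n$. Its edge $q_0q_n$ represents the line.

\medskip
\textbf{Cones and legs.} Join $u$ by a triangle to each of the six edges of every rivet. Join each of $a,b,c$ by an edge, called a \emph{leg}, to each vertex of every rivet.

\medskip
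The complex has size $O(nm)$, and the last sentence of Theorem~\ref{thm:boxed} is immediate.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.1, every node/.style={font=\small}]
\coordinate (A) at (0,0);
\coordinate (B) at (6,0);
\coordinate (Tp) at (2.2,4);
\coordinate (Tm) at (2.2,-0.9);
\coordinate (Rp) at (2.2,2.6);
\coordinate (Rm) at (2.2,0.5);
\coordinate (S) at (3.6,1.1);
\coordinate (P) at (2.75,1.35);
\fill[gray!25] (Rp)--(Rm)--(S)--cycle;
\draw (A)--(Tp)--(B)--(Tm)--cycle (A)--(B);
\draw (A)--(Rp)--(B) (Rp)--(Tp) (A)--(Rm)--(B) (S)--(B);
\draw[thick] (Rp)--(Rm)--(S)--cycle;
\draw (P)--(Rp) (P)--(Rm) (P)--(S);
\foreach \pt in {A,B,Tp,Tm,Rp,Rm,S,P} \fill (\pt) circle (1.5pt);
\node[left] at (A) {$q_{i-1}$};
\node[right] at (B) {$q_i$};
\node[above] at (Tp) {$t^+$};
\node[below] at (Tm) {$t^-$};
\node[above right, inner sep=1pt] at (Rp) {$r_i^+$};
\node[above left, inner sep=1pt] at (Rm) {$r_i^-$};
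\node[below] at (S) {$s_i$};
\node[left, inner sep=2pt] at (P) {$p_i$};
\begin{scope}[xshift=7.6cm]
\coordinate (Q0) at (0,2.6);
\coordinate (Q1) at (1.2,1.1);
\coordinate (Q2) at (2.4,0.6);
\coordinate (Q3) at (3.6,1.1);
\coordinate (Q4) at (4.8,2.6);
\draw (Q0)--(Q1)--(Q2)--(Q3)--(Q4) (Q0)--(Q2) (Q0)--(Q3);
\draw[very thick] (Q0)--(Q4);
\foreach \pt in {Q0,Q1,Q2,Q3,Q4} \fill (\pt) circle (1.5pt);
\node[above] at (Q0) {$q_0$};
\node[below left] at (Q1) {$q_1$};
\node[below] at (Q2) {$q_2$};
\node[below right] at (Q3) {$q_3$};
\node[above] at (Q4) {$q_4$};
\end{scope}
\end{tikzpicture}
\caption{Left: the $i$-th part of sheet $j$ for $M_{ij}=+1$, with the rivet shaded. Right: a fin for $n=4$, seen from the side. It stands on its sheet along the lower path.}
\label{fig:sheet}
\end{figure}

\paragraph{Correctness I: Realizability implies Embeddability.}
One construction gives both the geometric and the PL embedding.

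\begin{claim}\label{clm:embed}
Let $\xi_0<x_1<\xi_1<\dots<x_n<\xi_n$. Suppose that~\eqref{eq:sides} holds for some numbers $y_i$ and some functions $g_j$ that are affine on each interval $[\xi_{i-1},\xi_i]$. Then $G$ has a boxed PL embedding, which is geometric if all $g_j$ are affine.
\end{claim}
\begin{proof}
\emph{Drawing.} We first draw each sheet $j$ in the plane $z=0$. Put $q_i=(\xi_i,g_j(\xi_i))$ and $t^\pm=(\xi_0,\pm H)$. For large $H$, the $2n$ initial triangles triangulate a polygon, and $(x_i,y_i)$ lies in the interior of $q_{i-1}q_it^\sigma$, where $\sigma=M_{ij}$. Put
\[
r_i^\pm=(x_i,\,y_i\pm\varepsilon),\qquad s_i=(x_i+2\varepsilon^2,\,y_i),\qquad p_i=(x_i+\varepsilon^2,\,y_i).
\]
For small $\varepsilon>0$, each of these vertices lies inside the triangle into which it is stacked. So every single sheet is drawn without crossings, and all the drawings agree on the rivets.

\emph{Lifting.} Let $\eta(x)=1+(x-\xi_0)^2/(\xi_n-\xi_0)^2$. Lift $q_i$ to height $\eta(\xi_i)\in[1,2]$ and $t^\pm$ to height~$1$, and leave the rivets at height $0$. Sheet $j$ becomes the graph of a piecewise linear function $h_j\geq0$ that vanishes exactly on the rivets. The fin triangulates the convex polygon with vertices $(\xi_i,\eta(\xi_i))$, and we embed it by $(x,z)\mapsto(x,g_j(x),z)$. It stands vertically on the path $q_0,\dots,q_n$ and meets its sheet only there. It is flat if $g_j$ is affine; otherwise we cut it at $x=\xi_1,\dots,\xi_{n-1}$ and triangulate the flat pieces. The sheet and its fin lie between the graphs of $h_j$ and $2h_j$.

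\emph{Separating.} There is a $\lambda\geq1$ such that $h_j\leq\lambda h_{j'}$ for all $j,j'$, wherever both are defined. Indeed, on the intersection of a triangle of one drawing with a triangle of the other, both functions are affine. So it suffices to compare them at the vertices of these intersections, where they are both zero or both positive. Now multiply all heights in sheet $j$ and its fin by $(3\lambda)^j$. For $j<j'$ we have $2(3\lambda)^jh_j<(3\lambda)^{j'}h_{j'}$ outside the rivets. Hence different sheets, with their fins, meet only in the rivets.

\emph{Adding the corners.} Nothing lies vertically above a rivet. Apply the projective map $(x,y,z)\mapsto(x,y,z)/(1+z)$ to the half-space $z\geq0$. It fixes the plane $z=0$, preserves simplices, and turns vertical rays into segments that end at $u:=(0,0,1)$. Thus the triangles at $u$ can be added without creating intersections. Finally, choose a triangle $abc$ in the plane $z=-1$, so large that the plane drawings lie in the interior of the tetrahedron $uabc$. Then so do the lifted sheets and fins. Choose it with no side parallel to a line through two rivet vertices. Then legs without a common endpoint are skew. Apart from their upper ends, the legs lie below all other parts.
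\end{proof}

By Lemma~\ref{lem:matrix}(ii) and Claim~\ref{clm:embed}, if $\chi$ is realizable, then $G$ has a boxed geometric embedding.

\paragraph{Time Complexity.}
For every matrix $M$, Claim~\ref{clm:embed} applies to the integers
\[
\xi_i=2i,\qquad (x_i,y_i)=(2i-1,0),\qquad g_j(0)=0,\qquad g_j(2i)=-g_j(2i-2)-2M_{ij},
\]
because linear interpolation gives $g_j(x_i)=-M_{ij}$. These integers are $O(n)$. Hence $H$, $\varepsilon$, $\lambda$ and the coordinates of $a,b,c$ can be chosen as rationals with $O(\log n)$ bits, and all final coordinates have $O(m\log n)$ bits. So the proof of the claim computes a boxed PL embedding in polynomial time.

\paragraph{Correctness II: Embeddability implies Realizability.}
Consider a boxed geometric embedding of $G$, and identify the vertices with their images. We may assume that no four vertices are coplanar and that $u$ is the origin.

Let $\pi$ be a directed path in $G$, and let $\Delta=(v_1,v_2,v_3)$ be an oriented triangle, not necessarily a face, spanned by vertices that are not on $\pi$. We write $\pi\cdot\Delta$ for the number of times that $\pi$ crosses~$\Delta$, counted with signs. Our convention is that a ray from the origin through $\Delta$ crosses it with the sign of $\det(v_1,v_2,v_3)$. We extend this notation linearly to \emph{chains}, that is, integer combinations of oriented triangles. If $\Delta$ is a face of $G$, then $\pi\cdot\Delta=0$.

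Fix a row $i$. For $v\in\{a,b,c\}$, let $\pi_v$ be the path $u,p_i,v$.

\begin{claim}\label{clm:rivet}
There is a sign $\delta_i\in\{+1,-1\}$ such that $\pi_v\cdot R_i=\delta_i$ for all $v\in\{a,b,c\}$.
\end{claim}
\begin{proof}
Project the rivet from $u$ to the triangle $abc$. Its six edges span faces with $u$, so we get a straight-line drawing of $K_4$ without crossings. In this drawing one rivet vertex $w$ appears inside the triangle $\Delta$ of the other three. The path $u,w,v$ therefore starts into the interior of the tetrahedron spanned by $u$ and $\Delta$, and it ends outside. After leaving $u$, it avoids the three facets at $u$, since they are faces of $G$. So it exits through $\Delta$ once more than it enters through $\Delta$. In particular, $\Delta$ is not a face of $G$, which forces $w=p_i$ and $\Delta=R_i$.
\end{proof}

Now fix also a column $j$. Let $\sigma=M_{ij}$, and let $\tau$ be the oriented triangle $(q_0,q_n,t^\sigma)$ on the vertices of sheet $j$.

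\begin{claim}\label{clm:sheet}
We have $\pi_v\cdot\tau=\sigma\delta_i$ for all $v\in\{a,b,c\}$.
\end{claim}
\begin{proof}
The chain
\[
\sum_{l=1}^n(q_{l-1},q_l,t^\sigma)-\sum_{l=2}^n(q_0,q_{l-1},q_l)
\]
has the same boundary as $\tau$. Carry out in it all stackings in this half of the sheet, except that of $p_i$. This does not change the boundary. The resulting chain $Z$ consists of $(r_i^{-\sigma},s_i,r_i^\sigma)=\sigma R_i$ and of faces of $G$ that have no vertex on $\pi_v$. Hence $\pi_v\cdot Z=\sigma\delta_i$.

The chain $\tau-Z$ has zero boundary. Coning it from $q_0$ writes it as an integer combination of boundaries of tetrahedra, each spanned by inner vertices other than $p_i$. Both ends of $\pi_v$ are corners of the box, so $\pi_v$ leaves each such tetrahedron as often as it enters. Thus $\pi_v\cdot(\tau-Z)=0$.
\end{proof}

\begin{claim}\label{clm:ray}
The ray from $u$ through $p_i$ crosses the interior of $\tau$, with sign $\sigma\delta_i$.
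\end{claim}
\begin{proof}
A segment crosses $\tau$ at most once. So by Claim~\ref{clm:sheet}, exactly one of the two edges of each $\pi_v$ crosses $\tau$, and it does so with sign $\sigma\delta_i$. If this edge is $up_i$, we are done. Otherwise, the three legs at $p_i$ cross $\tau$ in interior points $a',b',c'$. As $p_i$ is inside the box, $p_i-u$ is a positive combination of $a-p_i$, $b-p_i$, $c-p_i$, and hence of $a'-p_i$, $b'-p_i$, $c'-p_i$. So beyond $p_i$, the ray meets $\conv\{a',b',c'\}\subset\tau$. It arrives from the side of $p_i$, as the legs do.
\end{proof}

Claim~\ref{clm:ray} says that $p_i$ is a positive combination of $q_0,q_n,t^\sigma$ and that $\det(q_0,q_n,t^\sigma)$ has sign $\sigma\delta_i$. Therefore
\[
\sgn\det(q_0,q_n,p_i)=\delta_iM_{ij}.
\]
The sign $\delta_i$ does not depend on $j$. So the vectors $\vv_i=\delta_ip_i$ and $\ww_j=q_0\times q_n$, the latter taken in sheet $j$, satisfy Lemma~\ref{lem:matrix}(iii). Hence $\chi$ is realizable, and Theorem~\ref{thm:boxed} is proved.\qed

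\subsection{Dimension Reduction}\label{sec:dim}

We remove the box and raise the dimension in one step. The \emph{frame} consists of all ten triangles on five vertices $f_1,\dots,f_5$. Attach to it two copies of the complex $G$ from Theorem~\ref{thm:boxed}, one with corners $f_1,f_2,f_3,f_4$ and one with corners $f_1,f_2,f_3,f_5$, and call the result $C$. For a set $B$ of $d-3$ new vertices, define the $(d-1)$-complex
\[
C_d=\{e\cup e' : e\in C,\ e'\subseteq B\}.
\]

\begin{lemma}\label{lem:dim}
The complex $C_d$ has a geometric embedding in $\R^d$ if and only if $G$ has a boxed geometric embedding. From a boxed PL embedding of $G$, one can compute a PL embedding of $C_d$ in $\R^d$ in polynomial time.
\end{lemma}
\begin{proof}
Suppose that a boxed embedding of $G$, or of a subdivision, is given. Place $f_1$ inside a tetrahedron $f_2f_3f_4f_5$ in $\R^3$, and map the box affinely onto $f_1f_2f_3f_4$ and onto $f_1f_2f_3f_5$. Then send the vertices of $B$ to the last $d-3$ unit vectors of $\R^d=\R^3\times\R^{d-3}$. This embeds $C_d$, or the corresponding subdivision.

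Conversely, take a geometric embedding of $C_d$ in general position. Append a coordinate $1$ to each vertex, and pass to the quotient of $\R^{d+1}$ by the linear span of $B$. The vertices of $C$ become vectors in $\R^4$, any four of which are independent. Writing $\cone$ for the set of nonnegative combinations, we have
\begin{equation}\label{eq:cones}
\cone(e)\cap\cone(e')=\cone(e\cap e')\qquad\text{for all } e,e'\in C.
\end{equation}
Otherwise, cancelling common terms gives a nontrivial equation between nonnegative combinations of two disjoint faces of $C$. In $\R^{d+1}$ this equation holds with additional terms from $B$, and we move each of them to the side where its coefficient is nonnegative. By the last coordinate, the coefficients on the two sides have the same sum. So two disjoint faces of $C_d$ intersect, contrary to~\eqref{eq:disjoint}.

The vectors $f_1,\dots,f_5$ satisfy a linear dependence with five nonzero coefficients. By~\eqref{eq:cones}, the signs do not split two against three. If they all agree, the five cones spanned by quadruples tile $\R^4$. If they split one against four, then four of these cones tile the fifth. In both cases, removing the cones of the ten frame triangles from $\R^4$ leaves five disjoint open \emph{chambers}, one for each quadruple $Q$. The chamber of $Q$ is the interior of $\cone(Q)$, except for at most one $Q$, where it is the exterior. Its closure does not contain the fifth vector.

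Consider a copy of $G$. By~\eqref{eq:cones}, its edges meet the ten cones only in its corners. Its inner vertices induce a connected graph, so they lie in a single chamber. Each corner has an inner neighbor and thus lies in the closure of this chamber. So this is the chamber of the four corners. For at least one of the two copies, it is the interior of their cone. Scale the vectors of that copy by positive factors into the affine hyperplane through its corners. By~\eqref{eq:cones} and~\eqref{eq:disjoint}, this is a boxed geometric embedding of~$G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership is Lemma~\ref{lem:membership}. By Theorem~\ref{thm:boxed} and Lemma~\ref{lem:dim}, we can compute from $\chi$ in polynomial time the $(d-1)$-complex $C_d$ and a PL embedding of it in $\R^d$, and $C_d$ embeds geometrically in $\R^d$ if and only if $\chi$ is realizable. With Theorem~\ref{thm:mnev}, this settles $k=d-1$. For $k=d$, add a disjoint $d$-simplex, which can always be placed far away.
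\end{proof}

\paragraph{Fattening the Complex.}
To obtain pure complexes, we enlarge faces by private vertices, as in~\cite{AKM}.

\begin{proof}[Proof of Corollary~\ref{cor:pure}]
Start with $C_d$. As long as some maximal face $e$ has dimension less than $k$, add the simplex $e\cup\{w\}$ with a new vertex $w$. It suffices to extend a geometric embedding over one such step. Place $w$ at the barycenter of $e$. As $e$ is maximal, no other old face meets its relative interior. So~\eqref{eq:disjoint} holds for all pairs of disjoint faces that are not both contained in $e\cup\{w\}$. Now move $w$ slightly off the affine hull of $e$. These pairs stay disjoint, and $e\cup\{w\}$ becomes a nondegenerate simplex, which settles the remaining pairs.
\end{proof}

\section{Conclusion}

The \ER-hardness of \GEM{k}{d} for $d\geq3$ and $k\in\{d-1,d\}$ follows from that of order types by a count of crossings and by convexity. Abrahamsen, Kleist, and Miltzow~\cite{AKM} conjecture \ER-completeness in the whole range $\max\{3,k\}\leq d\leq 2k$. Our proof does not reach the cases $k\leq d-2$, since both the rivets and the frame rely on faces that separate space.

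\end{document}
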